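\documentclass[11pt, letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{xspace}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\alg}{\ensuremath{\textsc{Alg}}\xspace}
\newcommand{\opt}{\ensuremath{\textsc{Opt}}\xspace}
\newcommand{\rht}{\ensuremath{\textsc{RandHeavyTest}}\xspace}
\newcommand{\Vdir}{V_{\mathrm{dir}}}
\newcommand{\Vback}{V_{\mathrm{back}}}
\newcommand{\EE}{\mathbb{E}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{observation}[definition]{Observation}

\title{Stopping Halfway: \\ A Short Proof that Randomization Helps in Exploring Cycles}
\author{Claude}
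\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In online graph exploration, an agent has to tour a weighted graph whose edges it sees only after reaching one of their endpoints. On cycles, the best deterministic competitive ratio is $\approx 1.366$. Balig\'acs, H\k{a}z{\l}a, and Volk (2026) showed that their randomized algorithm \textsc{RandHeavyTest} has ratio at most $1+(3-\sqrt2)^2/8\approx 1.314$, using a supermartingale built from a piecewise linear potential.

We give a short proof of this theorem. We stop the analysis as soon as the total weight seen by the agent exceeds half of the offline optimum. Up to that point, one linear bound can be maintained by induction, and checking it amounts to completing two squares. As a separate application of the method, we show that the exact competitive ratio of the algorithm is $1+(\sqrt{10}-1)^2/16\approx 1.292$.
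\end{abstract}


\section{Introduction}

The online graph exploration problem of Kalyanasundaram and Pruhs~\cite{KP94} asks for a traveling salesperson tour in a graph that is not known in advance. An agent is placed at a vertex~$s$ of a connected undirected graph $G$ with non-negative edge weights. At each vertex it visits, it is shown the incident edges, their weights, and the names of their other endpoints. It has to visit every vertex and come back to $s$, and it pays the length of its walk.

Let $\alg(G,s)$ be this length for an algorithm $\alg$, and let $\opt(G)$ be the length of a shortest closed walk through all vertices. A randomized algorithm is \emph{$\rho$-competitive} on a class of graphs if $\EE[\alg(G,s)]\le\rho\cdot\opt(G)$ for all $G$ in the class and all $s$. Its \emph{competitive ratio} is the infimum of these~$\rho$. The instance does not depend on the random choices, that is, the adversary is \emph{oblivious}.

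On a cycle, the agent's dilemma is whether to cross a long edge. An optimal tour skips an edge that outweighs the rest of the cycle, but the agent must decide before it has seen the rest. Miyazaki, Morimoto, and Okabe~\cite{MMO09} proved that the best deterministic ratio on cycles is $(1+\sqrt3)/2\approx1.366$. Balig\'acs, H\k{a}z{\l}a, and Volk~\cite{BHV26} recently went below this value with a randomized algorithm, $\rht_{0.5}$. The algorithm takes one line to state, while its analysis is considerably more involved. The purpose of this paper is to simplify that analysis.

\subsection{Our results}

Our main contribution is a short, self-contained proof of the main theorem of~\cite{BHV26}, for the same algorithm and with the same constant.

\begin{restatable}{theorem}{thmmain}
\label{thm:main}
On cycles, the competitive ratio of $\rht_{0.5}$ is at most $1+\frac{(3-\sqrt2)^2}{8}\approx1.314$.
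\end{restatable}

It is asked in~\cite{BHV26} whether this bound can be lowered, possibly by making more use of the obliviousness of the adversary. With some additional work, our method answers this question.

\begin{restatable}{theorem}{thmexact}
\label{thm:exact}
On cycles, the competitive ratio of $\rht_{0.5}$ equals $1+\frac{(\sqrt{10}-1)^2}{16}\approx1.292$.
\end{restatable}

Like \cite[Theorem~2]{BHV26}, both statements refer to the oblivious adversary. A comment in~\cite{BHV26} explains that the proof given there also tolerates a limited form of adaptivity. We do not consider that model.

\subsection{Related work}

The exploration of cycles was first studied by Asahiro, Miyano, Miyazaki, and Yoshimuta~\cite{AMMY10}, who placed the deterministic ratio between $5/4$ and $3/2$. The gap was closed in~\cite{MMO09}, and a simpler optimal deterministic algorithm appears in~\cite{BHV26}. The latter paper also proves a lower bound of $1.115$ for all randomized algorithms, and it contains the only earlier proof of Theorem~\ref{thm:main} that we know of.

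On general graphs with $n$ vertices, the $O(\log n)$ guarantee of Nearest Neighbor~\cite{RSL77} was recently improved to $O(\log n/\log\log n)$ by Balig\'acs~\cite{Bal26b} and by Klimm~\cite{Kli26}, and then to a constant by Balig\'acs, Coester, and Zbysi\'nski~\cite{BCZ26}. No deterministic algorithm has ratio below~$4$~\cite{Bal26a}.

\subsection{Outline and overview of techniques}

Section~\ref{sec:algorithm} describes the algorithm, and Section~\ref{sec:analysis} proves Theorem~\ref{thm:main}. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact} and is not needed for Theorem~\ref{thm:main}.

The proof in~\cite{BHV26} follows the agent until it finds the edge that the optimum skips or, if there is no such edge, until it reaches the last vertex. Its potential involves the maximum of two linear functions, and each of its three main estimates is verified separately for the two pieces.

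Our new ingredient is an earlier stopping point, which is the same for all cycles. Every edge of an optimal tour weighs at most $\opt/2$, and the agent never turns back at an edge that is lighter than everything else it has seen put together. So once it has seen total weight more than $\opt/2$, at most one random decision is left. If we stop there, a single linear bound suffices. The piecewise potential and its case distinctions disappear, and the argument becomes an induction on the number of unexplored vertices.

We keep three ideas from earlier work, and we prove all that we use. Discounting the agent's distance from $s$ when counting its cost comes from~\cite{MMO09,BHV26}. The estimate at the skipped edge, Lemma~\ref{lem:critical}(a), is as in \cite[Lemma~10]{BHV26}. Inequality~\eqref{eq:square1}, which determines the constant, is a form of the AM--GM step in \cite[Lemma~11]{BHV26}.


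\section{The algorithm \textsc{RandHeavyTest}}
\label{sec:algorithm}

Fix a cycle $\Gamma$ of total weight $L>0$ and a starting vertex $s$. (If $L=0$, there is nothing to prove.) We use the terminology of~\cite{BHV26}. As long as some vertex is unexplored, the explored vertices form a path, and the agent stands at one of its ends. We call such a situation a \emph{state}. Two edges leave the path: the \emph{direct edge} at the agent's end, and the \emph{backtracking edge} at the other end. In the initial state, the direct edge is the lighter edge at $s$, with a tie broken in a fixed way.

In a given state, $a$ is the length of the explored path from $s$ to the agent, $b$ is the weight of the direct edge, and $d$ is the length of the path that leaves $s$ in the other direction and ends with the backtracking edge. No edge is counted twice, so $a+b+d\le L$. The agent explores the next vertex through one of the two edges, with the following effect:
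\begin{equation}
\label{eq:moves}
\begin{aligned}
&\text{a \emph{direct move}} &&\text{costs } b &&\text{and turns $(a,d)$ into } (a+b,\,d),\\
&\text{\emph{backtracking}} &&\text{costs } a+d &&\text{and turns $(a,d)$ into } (d,\,a+b).
\end{aligned}
\end{equation}

\begin{definition}[\cite{BHV26}]
Let $x:=b-a-d$. In each state, $\rht_{0.5}$ moves directly with probability
\[
p:=\begin{cases}1&\text{if } x\le a/2,\\ a/(2x)&\text{if } x>a/2,\end{cases}
\]
and backtracks with probability $q:=1-p$. From the last vertex, it takes a shortest path to $s$.
\end{definition}

Initially $a=0$ and $b\le d$, so the first move is along the lighter edge, as required in~\cite{BHV26}. Note that $px\le a/2$ in every state, and that
\begin{equation}
\label{eq:param}
\text{if } p<1, \text{ then}\qquad x>0,\qquad a=2px,\qquad b-d=(1+2p)x .
\end{equation}


\section{Analysis of \textsc{RandHeavyTest}}
\label{sec:analysis}

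This section contains the whole proof of the following theorem.

\thmmain*

\subsection{Proof strategy}

An edge is \emph{heavy} if its weight exceeds $L/2$. A tour either uses all edges, or omits one and uses every other edge at least twice. Hence $H:=\opt/2$ equals $L/2$ if there is no heavy edge, and otherwise it is the total weight of the remaining edges. In both cases, $H\le L/2$, and an edge is heavy if and only if its weight exceeds $H$.

If a heavy edge is incident to $s$, then it is the backtracking edge throughout. The agent walks along the other edges and back, which is optimal. From now on we exclude this case.

We define the \emph{slack} $u$ and the \emph{excess} $V$ of a state by
\[
u:=H-a-d,\qquad V:=a+\EE[\text{cost incurred from this state on}]-\opt .
\]
The initial state has $0\le u\le H$ and $V=\EE[\alg]-\opt$, so our task is to bound its excess. By~\eqref{eq:moves}, both moves lower the slack by exactly $b$. We call a state with $u\ge0$ \emph{early} if $b\le u$, and \emph{critical} if $b>u$.

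In an early state, $a+b+d\le H<L$, so some edge is still unseen and the next vertex is not the last one. The two moves thus lead to states of slack $u-b\ge0$. Denoting their excesses by $\Vdir$ and~$\Vback$, we get from~\eqref{eq:moves} that
\begin{equation}
\label{eq:rec}
V=p\,\Vdir+q\,(2a+\Vback).
\end{equation}
In a critical state, we can bound the excess outright.

\begin{lemma}
\label{lem:critical}
The following holds in every critical state.
\begin{enumerate}[label=(\alph*)]
\item If $\Gamma$ has a heavy edge, then it is the direct edge, and $V\le a/2$.
\item If $\Gamma$ has no heavy edge, then $x\le u$ and $V\le 2q\min(a,u-x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $a+d\le H<a+b+d$. A heavy edge is not counted in $a+d$, as it weighs more than $H$. It is counted in $a+b+d$, as the other edges only sum to $H$. So it is the direct edge.

In both cases, then, all edges other than the direct one weigh at most $H$. Since $a+d>H$ in all later states, all moves after the current one are direct. If the current move is direct too, the agent pays at most $L-a$ from now on. If it backtracks, it pays $L-b$ to reach the far endpoint of the direct edge, and then $\min(a+b,L-a-b)$ to return to $s$. Therefore,
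\[
V\le pL+q\min\bigl(L+2a,\;2(L-b)\bigr)-\opt .
\]
In case (a), $\opt=2(L-b)$, so $V\le p(2b-L)\le px\le a/2$. In case (b), $\opt=L=2H$, so $V\le 2q\min(a,H-b)$, and $u-x=H-b\ge0$.
\end{proof}

\subsection{The linear bound}

Let $r:=(3-\sqrt2)^2/8$. All we need about this number is that $8r+8\sqrt r=7$ and $r>9/32$. For $p<1$, we have
\begin{align}
q\,(3a+d-b)&\le(4r-1)(b-d), \label{eq:square1}\\
2qa&\le a/2+2rx. \label{eq:square2}
\end{align}
Indeed, substituting~\eqref{eq:param} and dividing by $x$, the differences between the right and left sides become
\begin{align*}
(4r-1)(1+2p)-(1-p)(4p-1)&=4\bigl(p-\sqrt r\bigr)^2\ge0,\\
p+2r-4p(1-p)&=\bigl(2p-\tfrac34\bigr)^2+2r-\tfrac9{16}\ge0 .
\end{align*}

\begin{lemma}
\label{lem:linear}
Every state with $u\ge0$ satisfies $V\le a/2+2ru$.
\end{lemma}

\begin{proof}
For a critical state, this is immediate from Lemma~\ref{lem:critical} if there is a heavy edge or if $q=0$. Otherwise, that lemma and~\eqref{eq:square2} give $V\le2qa\le a/2+2rx\le a/2+2ru$.

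For an early state, we use induction on the number of unexplored vertices. By~\eqref{eq:rec},
\begin{align*}
V&\le p\cdot\frac{a+b}{2}+q\Bigl(2a+\frac d2\Bigr)+2r(u-b)\\
 &=\frac a2+2ru+\frac{q\,(3a+d-b)-(4r-1)b}{2}.
\end{align*}
As $4r>1$, the last fraction is non-positive: this is clear if $q=0$, and follows from~\eqref{eq:square1} otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The initial state has $a=0$ and $0\le u\le H$. Hence Lemma~\ref{lem:linear} yields $\EE[\alg]-\opt\le 2rH=r\cdot\opt$.
\end{proof}

\paragraph{Comment on the stopping point.}
A linear function would not suffice if we continued to the last vertex. In the scheme of~\cite{BHV26}, the expected increase of a function $g(a,d)$ has to cover the expected loss $2qa$ in every step. Suppose that $g=\mu a+\nu d$. Direct moves require $\mu\ge0$, and the values $(a,b,d)=(1,2,0)$ require $\mu+3\nu\ge2$. Reaching the last vertex with $a=d$ then leaves a bound of $1+(\mu+\nu)/2\ge4/3$ on the ratio.


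\section{The exact competitive ratio}
\label{sec:exact}

We now refine the induction by letting the bound depend on the position of the heavy edge.

\thmexact*

Let $p^*:=(\sqrt{10}-1)/4$ and $c:=2(p^*)^2\approx0.584$, so that the claimed ratio is $1+c/2$. For $p<1$, equation~\eqref{eq:param} gives
\begin{equation}
\label{eq:phi}
2qa=\varphi(p)\,(a+b-d),\qquad\text{where}\quad \varphi(p):=\frac{4p(1-p)}{1+4p}.
\end{equation}
Expanding, and using $4c+4p^*=9/2$, we find
\begin{equation}
\label{eq:phibounds}
\frac12-\varphi(p)=\frac{(1-2p)^2+4p^2}{2(1+4p)}\ge0,
\qquad
c-\frac p2-\varphi(p)=\frac{2(p-p^*)^2}{1+4p}\ge0 .
\end{equation}

\begin{lemma}
\label{lem:noheavy}
If $\Gamma$ has no heavy edge, then every state with $u\ge0$ satisfies $V\le cu$.
\end{lemma}

\begin{proof}
The polynomial $c(1+2p)-4p(1-p)$ is positive, since its discriminant $(4-2c)^2-16c$ is negative. By~\eqref{eq:param}, we thus have $2qa\le c(a+x)\le cb$ whenever $p<1$. In an early state, induction and~\eqref{eq:rec} now give $V\le 2qa+c(u-b)\le cu$. In a critical state, we apply Lemma~\ref{lem:critical}(b). If $q=0$, then $V\le0$. Otherwise, we bound the minimum by a weighted average and obtain
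\[
V\le 2q\cdot\frac{x\cdot a+a\cdot(u-x)}{a+x}=\frac{2qa}{a+x}\,u\le cu.\qedhere
\]
\end{proof}

Now suppose that $\Gamma$ has a heavy edge. The other edges form two paths starting at $s$, the \emph{long arm} of length $P$ and the \emph{short arm} of length $Q\le P$, where $P+Q=H$. By Lemma~\ref{lem:critical}(a), a state with $u\ge 0$ is early until the agent reaches the end of an arm. Together with~\eqref{eq:rec}, that lemma also gives the following.

\begin{observation}
\label{obs:arm}
If $u\ge0$ and the agent is certain to move directly until the end of its arm, then $V$ is at most half the length of that arm. In particular, $V\le Q/2$ if $u\ge0$, the agent is exploring the short arm, and $d>Q$.
\end{observation}

Let $\lambda:=2r-1/2\approx0.129$ and $F(d):=c(P-Q)+Q-d/2$. Since $c\ge1/2$, we have
\begin{equation}
\label{eq:F}
F(d)\ge (P+Q-d)/2\ge P/2\qquad\text{for } d\le Q.
\end{equation}
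For $a\le Q$, the next bound is a constant minus $d/2+\lambda\max(a,d)$, and the latter expression is the function $g$ of~\cite{BHV26}. We write $y^+:=\max(y,0)$.

\begin{lemma}
\label{lem:heavy}
If $\Gamma$ has a heavy edge, then every state with $u\ge0$ and $d\le Q$ satisfies
\[
V\le F(d)+\lambda\bigl(Q-\max(a,d)\bigr)^+ .
\]
\end{lemma}

\begin{proof}
In a critical state, $V\le a/2\le P/2\le F(d)$. For early states we use induction again. If $p=1$, it suffices to note that the bound is non-increasing in $a$. So let $p<1$, that is, $b>3a/2+d$.

\textbf{Case 1: $a+b\le Q$.} The induction hypothesis applies after both moves, and in both cases the new value of $\max(a,d)$ is $a+b$. By~\eqref{eq:rec} and~\eqref{eq:square1},
\[
V\le F(d)+\lambda(Q-a-b)+\frac{q\,(3a+d-b)}2\le F(d)+\lambda(Q-a-d),
\]
which implies the claim.

\textbf{Case 2: $a+b>Q$.} The direct edge lies on the long arm, so $a+b\le P$. We have $\Vdir\le F(d)$ by induction, and $\Vback\le Q/2$ by Observation~\ref{obs:arm}. If $4a\le P-d$, then $2a+\Vback\le F(d)$ by~\eqref{eq:F}, and hence $V\le F(d)$.

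If $4a>P-d$, then each later edge of the long arm weighs at most $P-a-b<3a/2+d$. After a direct move, the agent therefore crosses all of them, and $\Vdir\le P/2$ by Observation~\ref{obs:arm}. Now \eqref{eq:rec}, \eqref{eq:phi}, and~\eqref{eq:phibounds} give
\begin{align*}
V&\le \frac{pP+qQ}{2}+\varphi(p)(P-d)\\
&=\frac Q2+\Bigl(\frac p2+\varphi(p)\Bigr)(P-Q)+\varphi(p)(Q-d)\le F(d).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For the upper bound, we show that the initial state has $V\le cH$. Without a heavy edge, this follows from Lemma~\ref{lem:noheavy}. Suppose there is one. If $d>Q$, the backtracking edge lies on the long arm, so $V\le Q/2\le cH$ by Observation~\ref{obs:arm}. If $d\le Q$, then Lemma~\ref{lem:heavy} and $1+\lambda<1.13<2c$ give
\[
V\le c(P-Q)+(1+\lambda)Q\le c(P+Q)=cH.
\]

For the lower bound, let $k$ be a positive integer, $B:=k+2+k/(2p^*)$, and $H:=k+B+2$. Take the cycle whose weights, read from $s$, are
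\[
\underbrace{1,\dots,1}_{k},\ B,\ 3H,\ 2 .
\]
Its optimum is $2H$. The agent crosses the $k$ unit edges and arrives at the state $(a,b,d)=(k,B,2)$, in which $p=p^*$. Either move leads to a state with one unexplored vertex, $a+d=H$, and $x=2H$. There the remaining cost is $4H-a$ with probability $a/(4H)$, and $2H-a$ otherwise, so the excess is exactly $a/2$. By \eqref{eq:rec}, \eqref{eq:phi}, and~\eqref{eq:phibounds},
\[
\EE[\alg]-\opt\ge p^*\,\frac{k+B}2+2(1-p^*)k\ge\Bigl(\frac{p^*}2+\varphi(p^*)\Bigr)(k+B-2)=c\,(H-4).
\]
Dividing by $\opt=2H$ and letting $k\to\infty$ completes the proof.
\end{proof}


\section{Concluding remarks}

Our analysis measures progress against $\opt/2$, a quantity that the agent does not know but that an oblivious adversary has fixed in advance. This reduces the theorem of~\cite{BHV26} to the linear bound of Lemma~\ref{lem:linear}. Using the lengths of the two arms in the same way gives the exact ratio of $\rht_{0.5}$.

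The best competitive ratio of a randomized algorithm on cycles remains unknown. By~\cite{BHV26} and Theorem~\ref{thm:exact}, it lies between $1.115$ and $1.293$. Any improvement on the bound of Theorem~\ref{thm:exact} has to change the algorithm. The recurrence~\eqref{eq:rec} and the halfway stopping point apply to every rule that depends only on the state and moves directly when $b\le a+d$, so they may be useful in analyzing other candidates.

\end{document}
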